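# Faster and Deterministic Approximation of Directed Girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed even approximation factor of at least 6, we give a polynomially faster algorithm for the girth of a weighted directed graph. For factor 4 we obtain time $\tilde O(n\sqrt m)$. The same algorithm gives an $O(k\log k)$-approximation in time $\tilde O(m(n^2/m)^{1/k})$. We also give a deterministic $O(k\log k)$-approximation in time $\tilde O(mn^{1/k})$, improving the previous deterministic factor of $O(k\log\log n)$.

## 1. Introduction

Let $G$ be a directed graph with $n$ vertices, $m$ edges and nonnegative real edge lengths $\ell$. Its girth $g$ is the minimum length of a cycle. After linear-time preprocessing we may assume that $G$ has a cycle and has no loops, parallel edges or isolated vertices. Thus $n/2\le m<n^2$. The notation $\tilde O$ hides factors polylogarithmic in $n$.

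### Previous results

Pachocki, Roditty, Sidford, Tov and Vassilevska Williams [1] gave an $O(k\log n)$-approximation of $g$ in time $\tilde O(mn^{1/k})$. The best later bounds known to us are the following.

| Factor | Time | Type | Source |
|---|---|---|---|
| $O(k\log\log n)$ | $\tilde O(m^{1+1/k})$ | deterministic | Chechik, Liu, Rotem, Sidford [2] |
| $O(k\log k)$ | $\tilde O(m^{1+1/k})$ | randomized | [2] |
| $2r+\varepsilon$ | $\tilde O(mn^{\alpha_r}/\varepsilon)$ | randomized | Dalirrooyfard, Vassilevska Williams [3] |
| $2$ | $\tilde O(\min\{n^2,m\sqrt n\})$ | randomized | Chechik, Lifshitz [4] |
| $4$ | $\tilde O(mn^{1/3})$ | randomized | Harbuzova, Jin, Vassilevska Williams, Xu [5] |

Here $\alpha_r$ is the positive solution of $\alpha(1+\alpha)^{r-1}=1-\alpha$. To our knowledge, a deterministic constant factor previously required either exact computation in $O(mn)$ time [6] or fast matrix multiplication [7].

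### New results

For an integer $r\ge2$, let $\beta_r$ and $\gamma_r$ be the positive solutions of
$$\beta(1+\beta)^{r-2}=1-2\beta,\qquad \gamma(1+\gamma)^{r-2}=1-\gamma .$$

**Theorem 1.** For every integer $r\ge2$ there is a randomized algorithm that always returns a cycle of length at most $2r\cdot g$. With high probability its running time is
$$\tilde O\Big(\min\big\{mn^{\beta_r},\ m(n^2/m)^{\gamma_r}\big\}\Big).$$
The hidden factor does not depend on $r$ or on the edge lengths.

At $x=\beta_r$ we have $x(1+x)^{r-1}=1-x-2x^2<1-x$, so $\beta_r<\alpha_r$. Also $\beta_r<1/3$ for $r\ge3$, and $\gamma_r\le1/2$. Hence, for every fixed $r\ge3$, Theorem 1 is polynomially faster than the previous bounds whenever $m\le n^{2-\Omega(1)}$. For $r=2$ it is polynomially faster when $n^{4/3+\Omega(1)}\le m\le n^{2-\Omega(1)}$.

The table gives rounded values. The previous bounds in its last three rows are for factor $2r+\varepsilon$.

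| Factor $2r$ | Previous exponent $e$ in $mn^e$ | $\beta_r$ | $\gamma_r$ | Time at $m=n^{3/2}$, previous → new |
|---|---|---|---|---|
| 4 | 0.333 | 0.333 | 0.500 | $n^{1.833}\to n^{1.750}$ |
| 6 | 0.333 | 0.303 | 0.414 | $n^{1.833}\to n^{1.707}$ |
| 8 | 0.309 | 0.276 | 0.353 | $n^{1.809}\to n^{1.677}$ |
| 10 | 0.275 | 0.252 | 0.309 | $n^{1.775}\to n^{1.654}$ |
| 16 | 0.209 | 0.200 | 0.227 | $n^{1.709}\to n^{1.613}$ |

**Corollary 2.** For every integer $k\ge2$, a $(2(k+1)\ln k+6)$-approximation can be found in randomized time $\tilde O(m(n^2/m)^{1/k})$. An $O(\log(2n^2/m))$-approximation can be found in randomized time $\tilde O(m)$.

*Proof.* Take $r=2+\lceil(k+1)\ln k\rceil$. Then $(1+1/k)^{r-2}\ge k$, so $\gamma_r\le1/k$. For the second statement take $k=2+\lfloor\log(n^2/m)/\log\log n\rfloor$. ∎

Our second theorem is deterministic. The *roundtrip distance* between $u$ and $v$ is $d(u,v)+d(v,u)$. A *double tree* consists of an in-tree and an out-tree of $G$ with the same root and the same vertex set. Its *radius* is the maximum, over its vertices $u$, of the total length of the tree paths from the root to $u$ and back.

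**Theorem 3.** Let $R>0$, let $k=O(\log n)$ be a positive integer, and let $1/\mathrm{polylog}\,n\le\eta\le1$. In deterministic time $\tilde O(m(n^2/m)^{1/k}n^\eta)$ one can construct a family of double trees such that:

1. each has radius $O(k\log(2/\eta))\cdot R$;
2. their numbers of vertices sum to at most $n^{1+1/k}$;
3. any two vertices at roundtrip distance at most $R$ lie in a common double tree.

**Corollary 4.** Let $2\le k=O(\log n)$.

* The girth has a deterministic $O(k\log k)$-approximation in time $\tilde O(m(n^2/m)^{1/k}n^{1/k^2})$. It also has one in time $\tilde O(mn^{1/k})$.
* For lengths in $[1,W]$, a roundtrip spanner with stretch $O(k\log(2/\eta))$ and $O(n^{1+1/k}\log(nW))$ edges can be built deterministically. The time is $O(\log(nW))$ times that of Theorem 3.

We do not remove the factor $\log k$ for girth. Whether an $O(k)$-approximation is possible in time $\tilde O(mn^{1/k})$ remains open.

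### Ideas and credit

We use several known tools:

* ball growing [8, 9], in the overlapping form of [2, 3];
* testing the similarity of vertices by their distances to pivots [2];
* tournament-based elimination of vertices and edges [4];
* a second level of elimination that uses distance underestimates from the first [5].

The new step in Theorem 1 is to run the second level online, interleaved with ball carving and edge deletion. Every pivot is used for elimination, however expensive its search is. An expensive search is then paid for by carving a ball around that pivot. Edge deletion makes later searches cheaper, which gives the dependence on $n^2/m$.

The new step in Theorem 3 is to create a pivot only when ball growing fails in both directions. A potential on pairs of vertices bounds the number of such pivots, so no sampling is needed.

## 2. An elimination lemma

The following is an adaptive form of the tournament argument of [4].

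**Lemma 5.** Let $p_1,\dots,p_J$ be independent uniform elements of a set $U$ of size $\nu$. Let $U\supseteq Z_0\supseteq\dots\supseteq Z_J$, where $Z_j$ is determined by $p_1,\dots,p_j$. Write $Z_j[p]$ for the value $Z_j$ takes if $p_j=p$. Suppose that, for every history and all $p,u\in Z_{j-1}$, including $p=u$,
$$u\notin Z_j[p]\quad\text{or}\quad p\notin Z_j[u].\tag{1}$$
Call step $j$ a *hit* if $p_j\in Z_{j-1}$, and let $\Lambda$ be a positive even integer. Then, except with probability at most $\nu2^{-\Lambda/2}+Je^{-\Lambda/8}$, there are at most $\Lambda/2$ hits and $|Z_j|\le\Lambda\nu/j$ for all $j\ge1$.

*Proof.* By (1), $\sum_{p\in Z_{j-1}}|Z_j[p]|\le|Z_{j-1}|^2/2$. Hence $2^{a_j}|Z_j|$ is a supermartingale, where $a_j$ counts the hits up to step $j$. If there are more than $\Lambda/2$ hits, this supermartingale reaches $2^{\Lambda/2}$. That has probability at most $\nu2^{-\Lambda/2}$.

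The size bound is trivial for $j\le\Lambda$, so fix $j>\Lambda$. As long as the current set has more than $\Lambda\nu/j$ elements, each step is a hit with conditional probability at least $\Lambda/j$. Compare with independent trials and apply the Chernoff bound. The probability that $|Z_j|>\Lambda\nu/j$ and $a_j\le\Lambda/2$ is at most $e^{-\Lambda/8}$. A union bound finishes the proof. ∎

## 3. Proof of Theorem 1

### 3.1 Setup

**Degrees.** As in [2], we first bound the degrees. Replace each vertex by a directed path of zero-length edges. Attach its in-edges to the first vertices of the path and its out-edges to the remaining ones, at most $\lceil m/n\rceil$ to each. The new graph has at most $4n$ vertices, and its in-degrees and out-degrees are at most $D=\lceil m/n\rceil+1$. Its cycles correspond to cycles of $G$ of the same length. This graph is the root instance, and $D$ stays fixed throughout.

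**The threshold.** The algorithm remembers the shortest cycle *reported* so far, starting with an arbitrary cycle. The global variable $L$ is the length of that cycle divided by $2r$, so $L$ never increases. If $L=0$ we stop. A cycle is *short* if its length is less than the current $L$. We will show that no short cycle exists at termination.

**Parameters.** Consider an instance $H$ with $\nu$ vertices. We use one of two settings throughout the recursion, whichever gives the better bound.

| Setting | $s$ | $T=T(\nu)$ | $\theta$ | $N$ |
|---|---|---|---|---|
| sparse | $\beta_r$ | $\nu^s$ | $T^2$ | $\lceil\nu/T\rceil$ |
| dense | $\gamma_r$ | $\max\{1,\nu/D\}^s$ | $DT$ | $\nu$ |

Put $\Phi(x)=xT(x)$. If $\theta<x\le\nu$, then in both settings
$$\Phi(x)=\nu T\cdot(x/\nu)^{1+s}\qquad\text{and}\qquad \theta/\nu=T^{-(1+s)^{r-2}}.\tag{2}$$
The second identity is the defining equation of $\beta_r$ or $\gamma_r$. Let $\Lambda=\Theta(\log n)$ be an even integer, with a sufficiently large constant.

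An instance is processed in three phases, which shrink a working graph $K$, initially $H$. Its child instances are processed afterwards. We write $d$ for distance in the current $K$, so $d\ge d_H$.

All lists and searches in Phases 1 and 2 are maintained in **both orientations**: once for the graph and once for its reverse. The two orientations share $K$, $L$ and the random pivots. We describe one of them.

### 3.2 Phase 1: global pivots

Each vertex $q$ has a list $P(q)$, initially empty. Define
$$\lambda(q,u)=\max\Big\{0,\ \max_{p\in P(q)}\big(d_H(p,u)-d_H(p,q)\big)\Big\},$$
$$Z(q)=\{u\in V(K): d_H(u,q)+\lambda(q,u)<rL\}.$$

Repeat the following $\lceil2\Lambda T\rceil$ times. Draw $p$ uniformly from $V(H)$, and skip the step if $p\notin V(K)$.

1. Run Dijkstra's algorithm from $p$ in $H$.
2. Append $p$ to $P(q)$ for every $q$ with $p\in Z(q)$.
3. Report the shortest cycle of $H$ through $p$, if there is one, and delete $p$ from $K$.

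Every $p\in P(q)$ has $d_H(p,q)<\infty$, so $\lambda$ is well defined, with values in $[0,\infty]$. By the triangle inequality,
$$\lambda(q,q)=0,\qquad \lambda(q,u')\le\lambda(q,u)+d_H(u,u').\tag{3}$$

**Lemma 6.** For each $q$, the successive sets $Z(q)$ satisfy the hypotheses of Lemma 5.

*Proof.* The sets only shrink. A drawn pivot is deleted, which gives (1) for $p=u$.

Suppose distinct $p,u\in Z(q)$ violate (1). Let $L[p]$ be the threshold after drawing $p$. Then
$$d_H(u,q)+d_H(p,u)-d_H(p,q)<rL[p],$$
and the same holds with $p$ and $u$ exchanged. Adding the two inequalities gives
$$c:=d_H(p,u)+d_H(u,p)<r\,(L[p]+L[u]).$$
Each of $p,u$ lies on a cycle of length at most $c$. Thus $L[p],L[u]\le c/(2r)$, which gives the contradiction $c<c$. ∎

The function $\lambda$ is now frozen. For $q\in V(K)$ define
$$B_i(q)=\{u\in V(K): d(u,q)+\lambda(q,u)<iL\}.$$

**Lemma 7.**

(a) The ball $B_i(q)$, with the distances $d(u,q)$ of its members, can be computed by a Dijkstra search that scans only the in-edges of its members. The search can be resumed for larger $i$.

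(b) A short cycle of $K$ that meets $B_i(q)$ is contained in $B_{i+1}(q)$.

(c) If $q$ lies on a cycle of $K$ of length less than $2L$, the search for $B_2(q)$ finds a shortest cycle through $q$.

*Proof.* (a) Ignore vertices with $\lambda(q,u)=\infty$. By (3), they are not reachable from the other vertices. Give each edge $(u,u')$ the reduced length $\ell(u,u')+\lambda(q,u)-\lambda(q,u')$, which is nonnegative by (3). The reduced distance from $u$ to $q$ is $d(u,q)+\lambda(q,u)$. Run Dijkstra's algorithm backward from $q$ with these lengths.

(b) Let $u,v$ lie on the cycle, with $v\in B_i(q)$. By (3),
$$d(u,q)+\lambda(q,u)\le d(u,v)+d(v,q)+\lambda(q,v)+d(v,u)<(i+1)L.$$

(c) The same inequality with $v=q$ places the cycle inside $B_2(q)$. The search therefore scans the cycle's edge $(q,u)$ and knows $d(u,q)$. ∎

### 3.3 Phase 2: local pivots and carving

Each vertex $v$ has a second list $Q(v)$, initially empty. A processed pivot $q$ stores a frozen table $\delta_q$. It equals $d(u,q)$ for $u\in B_2(q)$ at the time $q$ is processed, and $\infty$ elsewhere. Define
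$$\mu_v(u)=\max\Big\{\lambda(u,v),\ \max_{q\in Q(v)}\big(\delta_q(u)-\delta_q(v)\big)\Big\},$$
$$A(v)=\{u\in V(K): d(v,u)+\mu_v(u)<L\}.$$
Set $A(v)=\emptyset$ once $v$ is deleted. The order of the arguments in $\lambda(u,v)$ ensures that
$$q\in A(v)\ \Longrightarrow\ v\in B_1(q).\tag{4}$$

To *prune* means to delete every edge $(v,u)$ with $\ell(v,u)+\mu_v(u)\ge L$. After pruning, every out-neighbor of $v$ belongs to $A(v)$.

An index $i\in\{2,\dots,r-1\}$ is *admissible* for $q$ if
$$|B_{i+1}(q)|\le\nu/2\qquad\text{and}\qquad\Phi(|B_{i+1}(q)|)\le T\,|B_i(q)|.$$

Prune once. Then repeat the following $N$ times. Draw $q$ uniformly from $V(H)$, and skip the step if $q\notin V(K)$.

1. **Eliminate.** Compute $B_2(q)$ and store $\delta_q$. Append $q$ to $Q(v)$ for every $v$ with $q\in A(v)$. By (4), these $v$ are found by scanning $B_2(q)$.
2. **Carve.** Take the orientation in which $B_2(q)$ is larger. Call the step *heavy* if this ball has more than $\theta$ vertices. In a heavy step, resume the search to find the least admissible $i$. If there is one, make $K[B_{i+1}(q)]$ a child instance and delete $B_i(q)$ from $K$.
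3. **Update.** Delete $q$ if it is still present. Report the shortest cycle through $q$ found in item 1, if any. Prune.

**Lemma 8.** If $u$ and $v$ lie on a short cycle $C$ of the current $K$, then $\mu_v(u)$ is at most the length of the arc of $C$ from $u$ to $v$. In particular, pruning deletes no edge of $C$.

*Proof.* By (3), $\lambda(u,v)\le d_H(u,v)$. Now let $q\in Q(v)$. When $q$ was processed, $C$ was present and short, and $v\in B_1(q)$ by (4). Lemma 7(b) gave $u\in B_2(q)$. So $\delta_q(u)$ and $\delta_q(v)$ are true distances to $q$ in a graph containing $C$, and the triangle inequality bounds their difference.

For an edge $(v,u)$ of $C$ it follows that $\ell(v,u)+\mu_v(u)\le\ell(C)<L$. ∎

**Lemma 9.** For each $v$, the successive sets $A(v)$ satisfy the hypotheses of Lemma 5.

*Proof.* The functions $d$ and $\mu_v$ only increase, while $K$ and $L$ only decrease. So the sets shrink. A drawn pivot is deleted, which gives (1) for equal elements.

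Suppose distinct $q,u\in A(v)$ violate (1). Take $d$ and $L$ as they are before the step. Since $\delta_q(v)=d(v,q)$ and $\delta_q(u)\ge d(u,q)$,
$$d(v,u)+d(u,q)-d(v,q)<L[q].$$
Adding the symmetric inequality gives
$$c:=d(u,q)+d(q,u)<L[q]+L[u]\le2L.$$
By Lemma 7(c), drawing either vertex reports a cycle of length at most $c$. Thus $L[q]+L[u]\le c/r\le c$, a contradiction. ∎

Lemma 9 holds no matter what carving deletes, because a heavy pivot performs its elimination before it is carved out.

### 3.4 Phase 3: final searches

For each remaining vertex $v$, run Dijkstra's algorithm from $v$ in $K$. Allow a tentative label $t$ at $u$ only if $t+\mu_v(u)<L$. Every labeled vertex then belongs to $A(v)$. After the search, report the shortest cycle obtained by closing a search path with an edge into $v$.

Suppose a short cycle $C$ of $K$ passes through $v$. By Lemma 8 and induction along $C$, each $u\in C$ receives a label no larger than the length of the arc from $v$ to $u$. So a cycle of length at most $\ell(C)$ is reported.

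### 3.5 Correctness

Let $L^*$ be the final threshold. Suppose some cycle $C$ has $\ell(C)<L^*$. Then $C$ is short throughout the execution.

We claim that processing any instance containing $C$, together with its descendants, reports a cycle of length at most $\ell(C)$. We use induction on the size of the instance. By Lemma 8, $C$ remains in $K$ until one of its vertices is deleted. There are four cases.

* If the first deleted vertex is a Phase 1 pivot, a shortest cycle through it is reported.
* If it is a Phase 2 pivot deleted in item 3, Lemma 7(c) applies.
* If it is deleted by carving, Lemma 7(b) places $C$ in a smaller child instance.
* If no vertex of $C$ is deleted, Phase 3 reports such a cycle.

Hence $L^*\le\ell(C)/(2r)\le\ell(C)$, a contradiction. So $g\ge L^*$, and the returned cycle has length $2rL^*\le2rg$. This holds for every outcome of the random choices.

### 3.6 Running time

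The balls deleted by carving within one instance are disjoint. Admissibility therefore gives
$$\sum_{\text{children }H'}\Phi(|V(H')|)\le T\nu=\Phi(\nu).\tag{5}$$
Each child has at most $\nu/2$ vertices. So the recursion has depth $O(\log n)$ and polynomially many instances.

Apply Lemmas 5, 6 and 9 and a union bound. With high probability, the following hold in every instance and both orientations.

* Every list $P(q)$ and $Q(v)$ has at most $\Lambda$ entries. Thus $\lambda$ and $\mu$ can be evaluated in $\tilde O(1)$ time.
* After Phase 1, $|Z(q)|\le\nu/(2T)$. Since $B_r(q)\subseteq Z(q)$, also $|B_r(q)|\le\nu/(2T)$.
* After step $j$ of Phase 2, $|A(v)|\le\Lambda\nu/j$. Thus all out-degrees in $K$ are at most $\Lambda\nu/j$. The reverse orientation gives the same bound for in-degrees.

Assume these events from now on.

**Lemma 10.** Every heavy step has an admissible index.

*Proof.* Put $b_i=|B_i(q)|/\nu$. Then $b_2>\theta/\nu$ and $b_r\le1/(2T)\le1/2$. By (2), an index $i\in\{2,\dots,r-1\}$ is admissible exactly when $b_{i+1}^{1+s}\le b_i$. If no index is admissible, then
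$$b_r^{(1+s)^{r-2}}\ge b_2>\theta/\nu=T^{-(1+s)^{r-2}}.$$
This gives $b_r>1/T$, a contradiction. For $r=2$ the argument shows that heavy steps do not occur. ∎

We now show that one instance, excluding its children, takes time $\tilde O(D\nu T)=\tilde O(D\Phi(\nu))$.

*Phase 1.* There are $\tilde O(T)$ steps, each costing $\tilde O(D\nu)$.

*Pruning and deletions.* Keep the edges in a heap keyed by $\ell(v,u)+\mu_v(u)$. An edge's key changes only when $Q(v)$ grows, so at most $\Lambda$ times. The total cost is $\tilde O(D\nu)$.

*Steps that are not heavy.* Each searches at most $\theta$ vertices per orientation. In the sparse setting the total cost is $\tilde O(N\theta D)=\tilde O(D\nu T)$. In the dense setting the decreasing degrees give total cost
$$\tilde O\Big(\theta\nu+\sum_{j=1}^{\nu-1}\theta\cdot\frac{\Lambda\nu}{j}\Big)=\tilde O(\theta\nu)=\tilde O(D\nu T).$$

*Heavy steps.* A step that carves at index $i$ costs $\tilde O(D|B_{i+1}(q)|)$. This covers the search in the other orientation, whose ball is no larger. It also covers the tests of earlier indices, because the ball grows strictly at each inadmissible index. Moreover,
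$$|B_{i+1}(q)|\le\Phi(|B_{i+1}(q)|)\le T|B_i(q)|.$$
The deleted balls are disjoint, so the total cost is $\tilde O(D\nu T)$.

*Phase 3.* Each search labels at most $\Lambda\nu/N\le\Lambda T$ vertices. The total cost is $\tilde O(D\nu T)$.

By (5) and the depth bound, the whole algorithm takes time $\tilde O(D\,\Phi(4n))$. This is $\tilde O(mn^{\beta_r})$ in the sparse setting and $\tilde O(m(n^2/m)^{\gamma_r})$ in the dense setting. Theorem 1 follows. ∎

## 4. Proof of Theorem 3

This section is independent of Sections 2 and 3. Scale the lengths so that $R=1$, and call a closed walk *short* if its length is at most 1. Fix
$$\varepsilon=1/k,\qquad T=2n^{\eta/4},\qquad h=2\big\lceil\log_{1+\varepsilon}(8/\eta)\big\rceil .$$
Then $h=O(k\log(2/\eta))$, which is polylogarithmic in $n$.

### 4.1 The state of an instance

An instance is a subgraph $H$ of $G$, and the root instance is $G$. Let $\nu=|V(H)|$ and $M=\nu+|E(H)|\le\nu^2$. Define two fixed probability measures on $V(H)$:
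$$x(S)=\frac{|S|}{\nu},\qquad y(S)=\frac1M\sum_{u\in S}\Big(1+\frac{\deg_H(u)}2\Big).$$
Here $\deg_H$ counts both in-edges and out-edges.

We maintain a working graph $K$, initially $H$, with distance function $d$. We also maintain a list of pivots, initially empty. When a pivot $p$ is created, we freeze the function
$$\varphi_p(u)=\min\{d(u,p),\,6h+1\}.$$
Let
$$\rho(u,u')=\max_p|\varphi_p(u)-\varphi_p(u')|,$$
with $\rho=0$ when there are no pivots. This is a pseudometric on $V(K)$, and it only increases.

If $u,u'$ lie on a short closed walk of $K$, then $\rho(u,u')\le1$, because that walk was present when each pivot was created.

Initially, and after each new pivot, delete every edge $(u,u')$ with $\ell(u,u')>1$ or $\rho(u,u')>1$. This destroys no short closed walk.

### 4.2 Searches

A *forward search* from $v$ starts with $Y_0=\{v\}$. For $i=0,1,\dots$ it does the following.

1. Let $X_i$ be the set of vertices reachable from $Y_i$ by a path in $K$ of length at most 1, all of whose vertices $u$ satisfy $\rho(v,u)\le2i+1$.
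2. Let $Y_{i+1}$ consist of $X_i$ and its out-neighbors in $K$.
3. If $x(Y_{i+1})+y(Y_{i+1})>1/T$, the search stops and *overflows*.
4. Otherwise, the search stops and *succeeds* if
$$x(Y_{i+1})^{1+\varepsilon}\le x(Y_i)\quad\text{and}\quad y(Y_{i+1})^{1+\varepsilon}\le y(Y_i).\tag{6}$$

A *backward search* is the same procedure in the reverse of $K$, with the same $\rho$.

By induction and the edge deletion rule, every $u\in Y_i$ in a forward search satisfies
$$d(v,u)\le2i\qquad\text{and}\qquad\rho(v,u)\le2i.\tag{7}$$
In a backward search the same holds with $d(u,v)$. It follows that $Y_i\subseteq X_i\subseteq Y_{i+1}$, and that every short closed walk of $K$ meeting $Y_i$ lies in $K[X_i]$.

**Lemma 11.** Every search stops within $h$ iterations.

*Proof.* Suppose iterations $0,\dots,h-1$ all continue. Then one measure $z\in\{x,y\}$ violates its inequality in (6) at least $h/2$ times. Each violation gives $z(Y_{i+1})>z(Y_i)^{1/(1+\varepsilon)}$. The sequence $z(Y_i)$ is nondecreasing and $z(Y_0)\ge n^{-2}$. Hence
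$$z(Y_h)\ge n^{-2(1+\varepsilon)^{-h/2}}\ge n^{-\eta/4}>1/T.$$
So iteration $h-1$ would have overflowed. ∎

### 4.3 The algorithm

While $K$ is nonempty, choose any $v\in V(K)$. Run the forward and backward searches from $v$, alternating their elementary steps, until one succeeds or both have overflowed.

**Cut.** If a search succeeds at index $i$, make $K[X_i]$ a child instance and delete $Y_i$ from $K$.

**Pivot.** If both searches overflow, compute all distances to and from $v$ in $K$, and make $v$ a pivot. Let
$$S_t=\{u: d(v,u)+d(u,v)\le t\}.$$
Choose an integer $t\in[8h,\,8h+k-1]$ with $|S_{t+1}|\le\nu^{\varepsilon}|S_t|$. One exists, since otherwise $|S_{8h+k}|>\nu$. Output the shortest-path in-tree and out-tree rooted at $v$ on $S_{t+1}$. Then delete $S_t$ from $K$.

Every vertex on a shortest path between $v$ and a member of $S_{t+1}$, in either direction, is itself in $S_{t+1}$. So the output is a double tree of radius at most $8h+k$. This proves property 1.

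Each round deletes $v$, and each child has at most $\nu/T\le\nu/2$ vertices. Thus the recursion terminates and has depth $O(\log n)$.

**Lemma 12.** An instance creates at most $4T^2$ pivots.

*Proof.* Put $w=x+y$. Call an ordered pair $(a,b)$ *active* if both vertices are in $K$ and $\rho(a,b)\le4h$. Give it weight $w(\{a\})\,w(\{b\})$. The total weight of all ordered pairs is 4. An inactive pair never becomes active again.

Suppose $v$ becomes a pivot. Let $A$ and $B$ be the final sets of its backward and forward searches. Both searches overflowed, so $w(A),w(B)>1/T$. By Lemma 11 and (7), all $a\in A$ and $b\in B$ satisfy
$$d(a,v)\le2h,\qquad d(v,b)\le2h,\qquad\rho(a,b)\le4h.$$
So all pairs in $A\times B$ are active before the round.

If $b\in S_t$, then $b$ is deleted. Otherwise $d(b,v)>8h-2h=6h$. In that case $\varphi_v(b)>6h$ and $\varphi_v(a)\le2h$, so afterwards $\rho(a,b)>4h$.

Hence every pair in $A\times B$ becomes inactive. These pairs have total weight more than $1/T^2$. ∎

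### 4.4 Coverage, size and time

**Coverage.** A short closed walk of $H$ stays in $K$ until one of its vertices is deleted. If this happens in a cut, the walk lies in the child. If it happens in a pivot round, the walk meets $S_t$, so its vertices lie in $S_{t+1}$. By induction on the instance size, some output double tree contains all its vertices. This proves property 3.

**Size.** We show by induction that an instance and its descendants output at most $\nu^{1+\varepsilon}$ vertices in total. By (6), a child contributes at most
$$|X_i|^{1+\varepsilon}\le|Y_{i+1}|^{1+\varepsilon}\le\nu^\varepsilon|Y_i|.$$
A pivot round contributes at most $\nu^\varepsilon|S_t|$. So each deleted vertex is charged at most $\nu^\varepsilon$. This proves property 2.

**Time.** Put $\Psi(H)=M^{1-\varepsilon}\nu^{2\varepsilon}$. Since $M\le\nu^2$, we have $\Psi(H)\ge M$.

Consider a search that succeeds at index $i$. Every edge it scans has both ends in $Y_{i+1}$. The number of vertices plus edges of $K[Y_{i+1}]$ is at most
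$$\min\big\{M\,y(Y_{i+1}),\ |Y_{i+1}|^2\big\}\ \le\ \sigma:=\Psi(H)\,y(Y_{i+1})^{1-\varepsilon}\,x(Y_{i+1})^{2\varepsilon}.$$
The resulting child $H'$ also satisfies $\Psi(H')\le\sigma$. By (6) and the weighted AM–GM inequality,
$$\frac{\sigma}{\Psi(H)}\le y(Y_i)^{\frac{1-\varepsilon}{1+\varepsilon}}\,x(Y_i)^{\frac{2\varepsilon}{1+\varepsilon}}\le\frac{(1-\varepsilon)\,y(Y_i)+2\varepsilon\,x(Y_i)}{1+\varepsilon}.$$
The deleted sets $Y_i$ of different cuts are disjoint. Therefore
$$\sum_{\text{cuts}}\sigma\le\Psi(H).\tag{8}$$

Each search iteration is one truncated multi-source Dijkstra computation. By Lemma 12, evaluating $\rho$ takes time $O(T^2)$. So a successful search costs $\tilde O(T^2\sigma)$, and alternating it with the other search at most doubles this. A pivot round, including its two overflowing searches and its edge deletions, costs $\tilde O(T^2M)$.

By (8) and Lemma 12, the work in one instance is
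$$\tilde O\big(T^2\Psi(H)+T^4M\big)=\tilde O\big(n^\eta\,\Psi(H)\big).$$
By (8) again, the values of $\Psi$ on each level of the recursion sum to at most $\Psi(G)=O(m(n^2/m)^{1/k})$. There are $O(\log n)$ levels. Theorem 3 follows. ∎

### 4.5 Proof of Corollary 4

**Girth.** Let $b$ be the least value such that the edges of length at most $b$ contain a cycle. Binary search over the sorted edge lengths finds $b$ in time $\tilde O(m)$. We have $b\le g\le nb$. If $b=0$, we obtain a cycle of length zero.

Otherwise apply Theorem 3 with $\eta=1/k^2$ and $R=2^jb$, for $0\le j\le\lceil\log_2n\rceil$. A double tree with at least two vertices contains a cycle no longer than its radius. Extract one such cycle from each of these double trees and return the shortest.

Some chosen $R$ lies in $[g,2g]$. For that $R$, property 3 guarantees a double tree with at least two vertices. So the returned cycle has length $O(k\log k)\cdot g$. Replacing $k$ by $2k$ gives time $\tilde O(mn^{1/k})$.

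**Spanners.** Take the union of the double trees over $R=2^j$, for $0\le j\le\lceil\log_2(2nW)\rceil$. Each scale contributes at most $2n^{1+1/k}$ edges. Two distinct vertices at finite roundtrip distance $c$ share a double tree at a scale $R\le2c$. Their roundtrip distance through its root is at most $2(8h+k)R=O(k\log(2/\eta))\cdot c$. ∎

## References

1. J. Pachocki, L. Roditty, A. Sidford, R. Tov, V. Vassilevska Williams. Approximating cycles in directed graphs: Fast algorithms for girth and roundtrip spanners. SODA 2018. arXiv:1611.00721.
2. S. Chechik, Y. P. Liu, O. Rotem, A. Sidford. Constant girth approximation for directed graphs in subquadratic time. STOC 2020. arXiv:1907.10779.
3. M. Dalirrooyfard, V. Vassilevska Williams. Conditionally optimal approximation algorithms for the girth of a directed graph. ICALP 2020. arXiv:2004.11445.
4. S. Chechik, G. Lifshitz. Optimal girth approximation for dense directed graphs. SODA 2021.
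5. A. Harbuzova, C. Jin, V. Vassilevska Williams, Z. Xu. Improved roundtrip spanners, emulators, and directed girth approximation. SODA 2024. arXiv:2310.20473.
6. J. B. Orlin, A. Sedeño-Noda. An $O(nm)$ time algorithm for finding the min length directed cycle in a graph. SODA 2017.
7. U. Zwick. All pairs shortest paths using bridging sets and rectangular matrix multiplication. J. ACM 49(3), 2002.
8. B. Awerbuch. Complexity of network synchronization. J. ACM 32(4), 1985.
9. P. D. Seymour. Packing directed circuits fractionally. Combinatorica 15(2), 1995.
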